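# A short bijective proof of the Bringmann–Mahlburg theorem on Schur partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bringmann and Mahlburg proved that the generating function for Schur partitions with all parts larger than the modulus is a theta quotient times the universal mock theta function $g_3$. We prove this by cutting a binary word into the blocks $0$, $10$ and $11$. The $n$th term of $g_3$ corresponds to the words that begin with $0(11)^n0$. The proof uses no recurrence and no hypergeometric transformation, and it proves Schur's theorem along the way.

## 1. The theorem

Fix integers $d\ge 3$ and $1\le r<d/2$. A *Schur partition* is a sequence $\lambda_0<\dots<\lambda_{m-1}$ of positive integers congruent to $0$ or $\pm r \pmod d$ such that
$$\lambda_{j+1}-\lambda_j\ge d,\qquad\text{with strict inequality if } d\mid\lambda_{j+1}.$$
The empty sequence is allowed, and $|\lambda|$ denotes the sum of the parts. Let $\mathscr B(q)=\sum q^{|\lambda|}$, summed over all Schur partitions. Let $\mathscr C(q)$ be the same sum over those whose parts all exceed $d$.

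Throughout, $q=e^{2\pi i\tau}$ with $\operatorname{Im}\tau>0$, and $q^\alpha=e^{2\pi i\alpha\tau}$. We write $(x;q)_n=\prod_{j=0}^{n-1}(1-xq^j)$ and $(x_1,\dots,x_k;q)_n=\prod_i(x_i;q)_n$. Hickerson's universal mock theta function [9] is
$$g_3(x;q)=\sum_{n\ge0}\frac{q^{n(n+1)}}{(x,q/x;q)_{n+1}}.$$
We also use
$$\eta(\tau)=q^{1/24}(q;q)_\infty,\qquad \vartheta(y;\tau)=\sum_{\nu\in\frac12+\mathbb Z}e^{\pi i\nu^2\tau+2\pi i\nu(y+\frac12)}.$$

**Theorem 1.** *For all $d\ge3$ and $1\le r<d/2$,*
$$\mathscr B(q)=(-q^r,-q^{d-r};q^d)_\infty, \tag{1}$$
$$\mathscr C(q)=\mathscr B(q)\,g_3(-q^r;q^d). \tag{2}$$
*Consequently*
$$\mathscr C(q)=-q^{-\frac d{12}+\frac r2}\,\frac{\vartheta(\frac12+r\tau;d\tau)}{\eta(d\tau)}\;g_3(-q^r;q^d), \tag{3}$$
*and $\mathscr C$ is a mixed mock modular form.*

### Previous work

Identity (1) is due to Schur [12] and Gleissberg [8]. Andrews [2] evaluated $\mathscr C$ for $(d,r)=(3,1)$ and noticed its resemblance to the mock theta functions. The rest of Theorem 1 is the main result of Bringmann and Mahlburg [7, Theorems 1.1 and 1.2].

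Their proof of (2) has three stages. They introduce a variable for the number of parts and derive a second-order $q$-difference equation by inclusion–exclusion. They renormalize and solve this equation, which gives
$$\mathscr C(q)=(q^d;q^d)_\infty\sum_{n\ge0}\frac{(-q^r,-q^{d-r};q^d)_n}{(q^d;q^d)_n}\,q^{dn}.$$
They then convert this series into $g_3$ by a limiting case of a ${}_3\phi_2$ transformation.

Banerjee and Bringmann [4, Theorem 1.1(1)] recently derived the identity needed in the last stage from two transformations of Fine. For the overpartition analogue of (2) found in [6], Sang and Shi [11] replaced the difference equation by a combinatorial construction, but their proof still ends with the ${}_3\phi_2$ transformation. Identity (1) has bijective proofs, including those of Bressoud [5] and of Alladi and Gordon [1]. I know of no earlier bijective proof of (2).

### What is new

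Section 2 proves (1) and (2) together from the definitions. It quotes no result and uses none of the three stages above.

The underlying idea of merging neighbouring parts, removing a staircase, sorting and restoring the staircase is Bressoud's [5]. The staircase step also appears in [3, §3.1]. The contribution here has two parts:

- We describe this map by labelling the blocks of a binary word. Its inverse can then be written down at once, with no algorithm to analyse.
- We observe that, in this description, a lower bound on the parts is a condition on a prefix of the word. Listing the allowed prefixes gives the defining series of $g_3$, term by term.

Section 3 translates (2) into modular language. Section 4, which is not needed for Theorem 1, extends the argument to other lower bounds and explains the probabilistic meaning of $g_3$.

## 2. Proof of (1) and (2)

Let $s_0<s_1<s_2<\cdots$ be the positive integers congruent to $\pm r\pmod d$, namely $r,\ d-r,\ d+r,\ 2d-r,\dots$. Then
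$$s_{i+2}=s_i+d,\qquad s_i+s_{i+1}=(i+1)d. \tag{4}$$
A *word* is a sequence $w=w_0w_1w_2\cdots$ of zeros and ones with finitely many ones. Its *weight* is $|w|=\sum_i w_is_i$. Thus
$$\sum_w q^{|w|}=\prod_{i\ge0}(1+q^{s_i})=(-q^r,-q^{d-r};q^d)_\infty. \tag{5}$$

**Step 1: remove a staircase.** Call a finite multiset of positive integers congruent to $0$ or $\pm r\pmod d$ *admissible* if no multiple of $d$ is repeated in it. Put $\mu_j=\lambda_j-jd$. The gap condition becomes $\mu_{j+1}\ge\mu_j$, with strict inequality if $d\mid\mu_{j+1}$. So $\lambda\mapsto\mu$ is a bijection from Schur partitions to admissible multisets, and it preserves the smallest part.

**Step 2: cut the word into blocks.** Read from the left, every word splits uniquely into blocks $0$, $10$ and $11$. Label the nonzero blocks as follows:

- a block $10$ gets the label $s_z$, where $z\ge0$ is the number of blocks $0$ to its left;
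- a block $11$ gets the label $pd$, where $p\ge1$ is its place in the sequence of all blocks.

The labels form an admissible multiset, and every admissible multiset $\mu$ arises from exactly one word. Indeed, a word has the labels $\mu$ if and only if its blocks $11$ occupy exactly the places $p$ with $pd\in\mu$, and the remaining places hold, in order, the blocks
$$(10)^{m_0}\;0\;(10)^{m_1}\;0\;(10)^{m_2}\;0\cdots,$$
where $m_z$ is the multiplicity of $s_z$ in $\mu$. We therefore have bijections $w\leftrightarrow\mu\leftrightarrow\lambda$.

**Step 3: compare weights.** Consider a nonzero block with $z$ blocks $0$ and $j$ nonzero blocks to its left. It has place $p=z+j+1$ and starts at the letter $w_{z+2j}$. By (4), its contribution to $|w|$ is
$$\begin{aligned}
s_{z+2j}&=s_z+jd &&\text{if it is } 10,\\
s_{z+2j}+s_{z+2j+1}&=pd+jd &&\text{if it is } 11.
\end{aligned}$$
In both cases this is its label plus $jd$. If there are $m$ nonzero blocks, then
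$$|w|=|\mu|+\sum_{j=0}^{m-1}jd=|\lambda|.$$
Together with (5), this proves (1).

**Step 4: read off the smallest part.** The parts of $\lambda$ all exceed $d$ if and only if none of the labels $s_0$, $s_1$, $d$ occurs. This says that no block $10$ precedes the second block $0$, and that the first block is not $11$. Equivalently,
$$w\ \text{ begins with }\ 0\,(11)^n\,0\ \text{ for some } n\ge0. \tag{6}$$
The word determines $n$. By (4), this prefix has weight $2d+4d+\dots+2nd=dn(n+1)$, and the letters $w_i$ with $i\ge 2n+2$ are unrestricted. Hence
$$\mathscr C(q)=\sum_{n\ge0}q^{dn(n+1)}\prod_{i\ge2n+2}(1+q^{s_i})
=\mathscr B(q)\sum_{n\ge0}\frac{q^{dn(n+1)}}{(-q^r,-q^{d-r};q^d)_{n+1}}.$$
The last sum is the definition of $g_3(-q^r;q^d)$. This proves (2). ∎

The sums over words and partitions are dominated by the generating function for all partitions, so they converge absolutely for $|q|<1$.

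**Example.** Let $(d,r)=(3,1)$, so that $(s_i)=(1,2,4,5,7,8,10,11,13,\dots)$. Here is a word of weight $44$.

| block | 0 | 11 | 0 | 11 | 10 | 10 | 0 ⋯ |
|---|---|---|---|---|---|---|---|
| weight | | 2+4 | | 7+8 | 10 | 13 | |
| label | | 6 | | 12 | 4 | 4 | |

We get $\mu=(4,4,6,12)$. Adding $(0,3,6,9)$ gives the Schur partition $\lambda=(4,7,12,21)$ of $44$. The word satisfies (6) with $n=1$, and all parts of $\lambda$ exceed $3$.

## 3. The modular formulation

As in [7], a *mixed mock modular form* is a linear combination of products of a weakly holomorphic modular form and a mock modular form, up to a rational power of $q$. To express (2) in this language we use the same standard facts as [7]. None of them concerns Schur partitions.

Jacobi's triple product identity states that
$$\sum_{k\in\mathbb Z}x^kQ^{k(k-1)/2}=(Q,-x,-Q/x;Q)_\infty\qquad(|Q|<1,\ x\ne0).$$
Putting $\nu=k-\frac12$ in the definition of $\vartheta$, and using this identity and (1), we get
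$$\vartheta(\tfrac12+r\tau;d\tau)=-q^{\frac d8-\frac r2}\sum_{k\in\mathbb Z}q^{rk+dk(k-1)/2}
=-q^{\frac d{12}-\frac r2}\,\eta(d\tau)\,\mathscr B(q).$$
So (2) is the same as (3).

The same computation gives
$$q^{\frac d{12}-\frac r2+\frac{r^2}{2d}}\,\mathscr B(q)=\frac1{\eta(d\tau)}\sum_{k\in\mathbb Z}q^{(2dk-d+2r)^2/(8d)}.$$
The unary theta series on the right and $\eta(d\tau)$ are modular forms of weight $\frac12$, and $\eta$ has no zeros in the upper half-plane. The quotient is therefore a weakly holomorphic modular form of weight $0$.

By a theorem of Kang [10, Theorem 3.1], which builds on Zwegers [13], the function $g_3(-q^r;q^d)$ is a mock modular form of weight $\frac12$ up to a rational power of $q$. Hence $\mathscr C$ is a mixed mock modular form. This completes the proof of Theorem 1. ∎

## 4. Two by-products

### Other lower bounds

For a Schur partition $\lambda$, let $\omega(\lambda)$ be the product of a factor $a$ for each part $\equiv r$, a factor $b$ for each part $\equiv-r$, and a factor $ab$ for each part $\equiv0\pmod d$. This is the weighting of Alladi and Gordon [1]. Put $c_i=a$ for even $i$ and $c_i=b$ for odd $i$. Recall the Gaussian polynomial
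$${n+k\brack n}_Q=\sum_{0\le y_1\le\dots\le y_n\le k}Q^{y_1+\dots+y_n}.$$

**Theorem 2.** *Let $t\ge r$ be an integer, $u=\#\{i:s_i\le t\}$ and $v=\lfloor t/d\rfloor$. Summing over the Schur partitions whose parts all exceed $t$, we have*
$$\sum_\lambda\omega(\lambda)q^{|\lambda|}
=\sum_{n\ge0}(ab)^nq^{dn(n+v)}{n+u-v-1\brack n}_{q^d}\ \prod_{i\ge u+2n}(1+c_iq^{s_i}).$$

*Proof.* The weight of a block $10$ is congruent to its label modulo $d$, and a block $11$ covers one even and one odd index. Step 1 preserves residues. Hence $\omega(\lambda)=\prod_i c_i^{w_i}$.

All labels exceed $t$ if and only if no block $10$ precedes the $u$th block $0$, and none of the first $v$ blocks is $11$. We have $u\ge\max(1,2v)>v$. So the condition says that the prefix ending with the $u$th block $0$ consists of blocks $0$ and $11$ only, and starts with at least $v$ blocks $0$.

Suppose this prefix contains $n$ blocks $11$, with $z_0,\dots,z_{n-1}$ blocks $0$ to their left. These numbers determine the prefix, and the only constraint on them is
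$$v\le z_0\le\dots\le z_{n-1}\le u-1.$$
The prefix has length $u+2n$. By (4), its weight is
$$\sum_{j=0}^{n-1}(z_j+2j+1)d=dn(n+v)+d\sum_{j=0}^{n-1}(z_j-v).$$
Now sum over the $z_j$, over the unrestricted later letters, and over $n$. ∎

The case $t=d$, $a=b=1$ is (2). For $t=kd$ and $a=b=1$, the formula can also be read off from the proof of [7, Proposition 2.3].

### The function $g_3$ as a probability

Let $0<q<1$. Select each positive integer $k\equiv0,\pm r\pmod d$ independently with probability $q^k/(1+q^k)$. The selected set is almost surely finite, and it equals a given finite set $\lambda$ with probability proportional to $q^{|\lambda|}$. Condition on its being a Schur partition. By (2), the probability that all its parts exceed $d$ is then $g_3(-q^r;q^d)$. This is [7, Theorem 1.6].

The bijection removes the conditioning. It sends this random Schur partition to a word chosen with probability proportional to $q^{|w|}$. The letters of such a word are independent, with $\mathbf P(w_i=1)=q^{s_i}/(1+q^{s_i})$. The $n$th term of $g_3(-q^r;q^d)$ is exactly the probability of the prefix $0(11)^n0$.

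This probability is at most $4^{-n}$ and tends to $4^{-n-1}$ as $q\to1^-$. By dominated convergence,
$$\lim_{q\to1^-}\frac{\mathscr C(q)}{\mathscr B(q)}=\sum_{n\ge0}4^{-n-1}=\frac13.$$
So the constant $\frac13$ in [7, Theorem 1.3] is the probability that a sequence of fair coin tosses satisfies (6). The coefficient asymptotics in [7] are a separate application of Theorem 1 by the circle method, and we do not reprove them here.
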